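\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\prv}{prev}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde O}

\title{Dynamic reachability in planar acyclic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reachability in a planar acyclic digraph whose vertices and edges are
switched on and off. A discrete free space diagram with changing entries is a
special case. We give a deterministic online algorithm that handles a switch, or
a query about any two vertices, in $O(\log^3 n)$ amortized time for a graph with
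$n$ vertices. The best earlier online bound was $\Ot(\sqrt n)$, even for a grid.
\end{abstract}

\section{Introduction}
Dynamic reachability is a basic problem on planar digraphs, and its restriction
to grids directed towards one corner arises in the comparison of curves
\cite{BKS,BKN}. Subramanian \cite{Sub} solved it in $\Ot(n^{2/3})$ time per
operation, where $\Ot$ hides logarithmic factors. Karczmarz and W{\l}odarczyk
\cite{KW} recently lowered the exponent to $0.664$. For a fixed embedding, which
includes switching the edges of a fixed graph, Diks and Sankowski \cite{DS}
obtained $\Ot(\sqrt n)$. Bringmann, K\"unnemann and Nusser \cite{BKN} point out
that beating this bound is an open problem already for grids, and Dahlgaard asked
whether the square root is a barrier for planar reachability (see \cite{KW}).
Smaller exponents have been published for the offline problem, where all
operations are known in advance: $1/3$ for corner-to-corner queries in grids
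\cite{BKN} and $0.49$ for planar digraphs \cite{KW}. Logarithmic time is known
for plane acyclic graphs that always have one source and one sink \cite{TT,Hus},
and for planar digraphs with a single failure \cite{IKP}.

We show that $O(\log^3 n)$ amortized time suffices online, for arbitrary switches
in any planar acyclic digraph. This solves the problem for grids and removes the
square root for all acyclic graphs in the switching model. Graphs with directed
cycles are not covered. The starting point is the algorithm of Schlesinger,
Vodolazskiy and Yakovenko \cite{SVY} for closed curves, which describes
reachability by monotone pointers and pays only for the pieces of them that
change.

Section \ref{Problem} states the problem. Section \ref{Pointers} carries the
pointers over to planar acyclic graphs and ends with a comparison to earlier
methods. Sections \ref{Properties} and \ref{Computing} develop the algorithm, and
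Section \ref{Result} states the theorem.

\section{Problem definition}\label{Problem}
Let $G$ be a simple planar digraph with $n\ge4$ vertices and no directed cycles.
At each moment every vertex is either on or off.

\begin{definition}
A directed path with at least one edge is \emph{free} if all its inner vertices
are on.
\end{definition}

\begin{definition}
A vertex $q$ is \emph{reachable} from a vertex $p$ if both are on and either
$p=q$ or a free path leads from $p$ to $q$.
\end{definition}

We are given $G$, with all vertices off, and then a sequence of operations. A
\emph{switch} changes the state of one vertex. A \emph{query} names $p$ and $q$
and asks whether $q$ is reachable from $p$. Each operation must be completed
before the next one is known. Edges can be switched too: subdivide every edge
with a new vertex. Time and space are measured on a random access machine with
words of $O(\log n)$ bits.

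\section{Contours and pointers}\label{Pointers}
Embed $G$ in the sphere and complete it to a triangulation with auxiliary edges.
Free paths never use these edges. Let $h$ number the vertices in a topological
order of $G$. Direct the auxiliary edges towards larger $h$, and extend $h$
linearly to the triangles. A connected component of a level set of $h$ is called
a \emph{contour}.

We use the following standard facts \cite{CSA}. A contour without a vertex is a
simple closed curve. The contour of a vertex $z$ consists of $z$ and of zero or
more loops that meet only at $z$. Contracting each contour to a point gives a
tree $T$, the augmented contour tree, whose nodes are the vertices of $G$. It can
be computed in $O(n\log n)$ time. The arcs of $T$ at $z$ correspond to the
components of the complement of the contour of $z$. All contours inside one arc
cross the same edges in the same cyclic order, and they separate the vertices as
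the arc does.

Choose one contour for each arc and orient it so that its higher side is on the
left. We identify it with the cyclic sequence of edges that cross it. All these
edges cross it in the same direction. Since $h$ increases along edges,
\emph{a directed path meets a contour at most once}.

\begin{lemma}\label{Common}
Let $C$ and $C'$ be the contours of two arcs at a node $z$. Their common edges
form a contiguous sequence, and this sequence is the same in $C$ and in $C'$.
\end{lemma}
\begin{proof}
The contours lie in two components of the complement of the contour of $z$. An
edge crosses both exactly when it crosses a loop that borders both components.
Each loop is a Jordan curve, so there is at most one such loop. If $C$ and $C'$
are taken at levels close to $h(z)$, they run along the two sides of this loop in
the same direction.
\end{proof}

Root $T$ and divide it into heavy paths \cite{ST} by joining each inner node to a
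child with the largest subtree. We call these paths \emph{spines}. Every path in
$T$ meets $O(\log n)$ spines. Let $z_1,\dots,z_k$ be a spine, listed from its
leaf. Denote by $C_i$ the contour of the arc from $z_i$ to its parent. There is
no $C_0$, and there is no $C_k$ if $z_k$ is the root. The subtrees of the
children of $z_i$ outside the spine are the \emph{branches} at $z_i$. Together
with $z_i$ they form the \emph{block} $L_i$.

Build an ordered binary tree over $L_1,\dots,L_k$ by splitting at weighted
medians, so that $L_i$ has depth $O(1+\log(\sum_j|L_j|/|L_i|))$. The sets
$S=L_i\cup\dots\cup L_j$ at its nodes are called \emph{clusters}. A branch is the
largest cluster of another spine. The depth bounds telescope, so every vertex
belongs to a chain of $O(\log n)$ clusters.

The \emph{boundaries} of $S$ are $C_{i-1}$ and $C_j$, as far as they exist. The
cluster consists of the vertices in the region that they bound. A boundary is an
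\emph{exit} if its edges leave the region and an \emph{entrance} otherwise. An
edge of $G$ on a boundary is a \emph{port} of $S$ if it has an endpoint in $S$. A
cluster that is not a block has two \emph{halves}, separated by its
\emph{middle} contour. A directed path that leaves the region of a cluster never
returns to it, and a directed path that enters a branch never leaves it.

\begin{lemma}\label{Numbers}
In total time $O(n\log n)$ one can, for every spine, number the edges of its
contours by $0,\dots,N-1$ so that the following holds. Call an integer a
\emph{lift} of an edge if it is congruent to the number of the edge modulo $N$.

(a) On each $C_i$ the cyclic order of the numbers is the order along $C_i$.

(b) If $C_{i-1}$ and $C_i$ exist, there is an interval $W_i$ of at most $N$
integers that contains a lift of every edge lying on exactly one of them, and no
lift of an edge lying on both.
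\end{lemma}
\begin{proof}
Build one sequence by treating $C_1,C_2,\dots$ in turn. Let $Q$ be the sequence
of common edges of $C_{i-1}$ and $C_i$. Insert the other edges of $C_i$, in their
order, just after the last edge of $Q$. If $Q$ is empty, append them. Number the
edges by their final positions. Lemma \ref{Common} gives (a) by induction. It
also shows that on both contours the edges outside $Q$ lie cyclically between the
last and the first edge of $Q$. So $W_i$ can be taken as the open interval from a
lift of the last edge to the next lift of the first. For empty $Q$ take
$W_i=[0,N-1]$.

An edge crosses exactly the contours on the path of $T$ between its endpoints.
Hence it is inserted for $O(\log n)$ spines, at indices that can be read from
this path. Its neighbours on a given contour are found in its two triangles by
constant-time ancestor tests in $T$.
\end{proof}

Within one spine we identify a set of edges with the periodic set of all their
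lifts. For such a set $Y$ put $\nxt(Y,y)=\min\{y'\in Y: y'\ge y\}$ and
$\prv(Y,y)=\max\{y'\in Y: y'\le y\}$.

\begin{definition}
A cluster $L_i\cup\dots\cup L_j$ is a \emph{corridor} if $C_{i-1},\dots,C_j$ all
exist and are crossed in the same direction along the spine. A \emph{passage} is
a free path whose first edge is on the entrance and whose last edge is on the
exit. A passage with only one edge is a \emph{wire}.
\end{definition}

No directed path crosses both boundaries of a cluster that is not a corridor. All
inner vertices of a passage lie on the spine.

\begin{definition}
A \emph{track} is a passage with a lift chosen for each edge, such that at every
inner vertex $z_i$ the two lifts lie in the same translate $W_i+tN$. We then say
that the track visits copy $t$ of $z_i$.
\end{definition}

A passage and a lift of its first edge determine exactly one track. A corridor
$S$ does not contain $L_1$, so it is a half of a cluster $S^+$. Let
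$R_S\subset\ZZ\times\ZZ$ consist of the pairs (first lift, last lift) of all
tracks, except for wires with no endpoint in $S^+$. Denote the domain of $R_S$ by
$A_S$ and its range by $B_S$. For $a\in A_S$ and $x\in B_S$ define the
\emph{pointers}
\[
l^\uparrow(a)=\min R_S(a),\quad r^\uparrow(a)=\max R_S(a),\quad
l_\downarrow(x)=\min R_S^{-1}(x),\quad r_\downarrow(x)=\max R_S^{-1}(x).
\]
They commute with a shift by $N$, and each differs from its argument by less than
$nN$. The next lemma is the crossing argument of \cite[Lemma 10]{AG} and
\cite[Lemmas 2 and 3]{SVY} in our setting.

\begin{lemma}\label{Crossing}
Let two tracks lead from $a$ to $x$ and from $a'$ to $x'$, where $a\le a'$ and
$x\ge x'$. Then they visit a common copy of a vertex, or they are the same wire.
Consequently the four pointers are non-decreasing, and
\begin{equation}\label{Intervals}
R_S(a)=B_S\cap[l^\uparrow(a),r^\uparrow(a)],\qquad
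R_S^{-1}(x)=A_S\cap[l_\downarrow(x),r_\downarrow(x)].
\end{equation}
\end{lemma}
\begin{proof}
There is a block $L_i$ that the first track enters with a lift not greater than
that of the second, and leaves with a lift not smaller. In this block a track
either keeps a lift of an edge common to both boundaries or moves within a
translate of $W_i$. These lifts and translates are pairwise disjoint intervals,
so both tracks use the same one. If it is a translate, they visit the same copy
of $z_i$. If it is a lift of an edge with an endpoint in $S$, they visit the same
copy of that endpoint. Otherwise they are the same wire.

Exchanging the tails of the tracks shows that $(a,x),(a',x')\in R_S$ implies
$(a,x'),(a',x)\in R_S$. If $a<a'$ and $r^\uparrow(a)>r^\uparrow(a')$, the
exchange gives $(a',r^\uparrow(a))\in R_S$, which is impossible. The other
pointers are symmetric. Finally let $l^\uparrow(a)\le x\le r^\uparrow(a)$ and
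$(a',x)\in R_S$. An exchange with $(a,r^\uparrow(a))$ if $a\le a'$, or with
$(a,l^\uparrow(a))$ if $a>a'$, gives $(a,x)\in R_S$. The second equality is
symmetric.
\end{proof}

The first statement and its proof apply to any run of consecutive blocks in a
corridor.

\begin{definition}
Let $C$ be an exit of a cluster $S$. The \emph{sources} of $S$ are its vertices
and, if $S$ is a corridor, one more symbol $*$. For a vertex $p\in S$ let
$X_S(p)$ be the set of ports on $C$ that are last edges of free paths from $p$.
Put $X_S(*)=B_S$.
\end{definition}

The boundary $C$ will be clear from the context. Note that $X_S(p)$ does not
depend on the state of $p$. \emph{Everything defined or proved for exits is also
used for entrances, with all edges reversed.} In particular, $X_S(*)=A_S$ on the
entrance of a corridor.

Let $S$ have halves $S'$ and $K$, where $K$ borders the exit $C$. Cutting paths
at the middle contour gives
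\begin{align}
X_S(p)&=X_K(p) &&\text{for } p\in K,\label{Copy}\\
\{\text{ports in }X_S(p)\}&=R_K(X_{S'}(p)) &&\text{for } p\in S' \text{ or } p=*.
\label{Image}
\end{align}
In (\ref{Image}) the set $X_{S'}(p)$ lies on the middle contour, and the right
side is read as empty if $K$ is not a corridor. If $S$ is a corridor then, apart
from the wires of $S$, the relation $R_S$ is the composition of $R_{S'}$ and
$R_K$. By Lemma \ref{Crossing}, every port $x\in B_S$ therefore satisfies
\begin{equation}\label{Compose}
l_\downarrow^{S}(x)=
l_\downarrow^{S'}\bigl(\nxt(B_{S'}\cap A_K,\ l_\downarrow^{K}(x))\bigr).
\end{equation}
The other pointers satisfy symmetric formulas, and on wires all pointers are the
identity.

Now let $S$ be the block of $z$, and let $F$ be the set of ports on $C$ with tail
$z$. Then $X_S(z)=F$. The ports in $X_S(*)$ form the set $F$ if $z$ is on and
some port of the entrance ends at $z$; otherwise there are none. Let $p$ lie in a
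branch $D$. If the boundary of $D$ is an entrance then $X_S(p)$ is empty.
Otherwise
\begin{equation}\label{Branch}
X_S(p)=(X_D(p)\cap C)\cup
\begin{cases}
F&\text{if $z$ is on and an edge of $X_D(p)$ ends at $z$},\\
\emptyset&\text{otherwise}.
\end{cases}
\end{equation}

Alt and Godau \cite{AG} merge pointers of two parts of a diagram in time
proportional to the length of the boundaries. Ben Avraham, Kaplan and Sharir
\cite{BKS} repeat such merges after each change, which costs the side length of
the grid. In \cite{SVY} a pointer is a sequence of pieces that is modified in
place from cell to cell, with only a few new pieces per step; see also
\cite{MSSZ}. We show that a switch likewise creates only a few new pieces. The
additional difficulty is in the sets $A_S$, $B_S$ and $X_S(p)$. On the side of
one cell they would be intervals, whereas here a single switch can add or remove
many scattered elements. We assemble each such set from the remains of the sets
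computed before it.

\section{Formal properties of pointers and reachable sets}\label{Properties}
Let $v$ be a spine vertex of a corridor $S$. Consider the free paths from the
entrance to $v$ and from $v$ to the exit, lifted like tracks and attached to copy
$0$ of $v$. Let $I_S$ be the set of first lifts of the former and $J_S$ the set
of last lifts of the latter. Let superscripts $0$ and $1$ refer to the states in
which $v$ is off and on. A track visits $v$ at most once, so
\begin{equation}\label{Rectangles}
R_S^1=R_S^0\cup\bigcup_{t\in\ZZ}(I_S+tN)\times(J_S+tN).
\end{equation}
If $I_S$ or $J_S$ is empty, switching $v$ does not change $R_S$.

\begin{lemma}\label{TwoValues}
Let $I_S$ and $J_S$ be non-empty. Put $\pi=\min I_S$ and
$U=\{x\in B_S^1: l_\downarrow^1(x)=\pi\}$.

(a) Every $x\in B_S^1$ outside $U+N\ZZ$ belongs to $B_S^0$ and satisfies
$l^0_\downarrow(x)=l^1_\downarrow(x)$.

(b) The pointer $l^0_\downarrow$ takes at most two values on $U\cap B_S^0$.
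\end{lemma}
\begin{proof}
(a) If the conclusion fails for $x$, the pair $(l^1_\downarrow(x),x)$ is not in
$R_S^0$. It then lies in one of the products in (\ref{Rectangles}), and
minimality gives $l^1_\downarrow(x)=\pi+tN$.

(b) All the values are at least $\pi$. If there were three, some $x<x'$ in
$U\cap B_S^0$ would satisfy $\pi<l^0_\downarrow(x)<l^0_\downarrow(x')$. With $v$
on, take a track $\gamma'$ from $\pi$ to $x'$ and a track $\gamma$ from
$l^0_\downarrow(x)$ to $x$ that avoids $v$. By Lemma \ref{Crossing} they visit a
common copy of a vertex $y\ne v$. If $\gamma'$ avoids $v$ before $y$, then
$(\pi,x)\in R_S^0$. Otherwise it avoids $v$ after $y$, and
$(l^0_\downarrow(x),x')\in R_S^0$. Both contradict the inequalities.
\end{proof}

The same holds for $r_\downarrow$, $l^\uparrow$ and $r^\uparrow$, with
$\max I_S$, $\min J_S$ and $\max J_S$ in place of $\pi$. We call these four
numbers the \emph{pivots} of $v$ in $S$. In the block of $v$ they are fixed and
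can be precomputed. In larger corridors they follow from the next lemma and its
symmetric forms.

\begin{lemma}\label{Pivots}
Let a corridor $S$ have halves $S'$ and $K$, where $K$ borders the exit and
$v\in S'$. Put $Y=X_{S'}(v)\cap A_K$. Then $I_S=I_{S'}$. The set $J_S$ is empty
if $Y$ is empty, and otherwise
$\min J_S=l_K^\uparrow(\nxt(Y,\min J_{S'}))$.
\end{lemma}
\begin{proof}
Write $J=J_{S'}$. By definition $I_S=I_{S'}$, $J_S=R_K(J)$ and
$X_{S'}(v)=J+N\ZZ$. Since $l^\uparrow_K$ is monotone, it suffices to show that
every $x\in J+tN$ with $\min J\le x\le\max J$ belongs to $J$. If the block of $v$
is the last one in $S'$, then $J$ lies in one interval $W_i$ and $t=0$. Otherwise
let $t>0$; the case $t<0$ is symmetric. In the blocks after $v$, a lifted path
from copy $0$ to $\max J$ starts to the left of a lifted path from copy $t$ to
$x$, and does not end to its left. They meet by Lemma \ref{Crossing}, so
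$x\in J$.
\end{proof}

We turn to the sets $X_S(p)$.

\begin{definition}
Two disjoint sets of edges on a contour \emph{alternate} if there are four
different edges $a,b,c,d$ in this cyclic order, with $a,c$ in one set and $b,d$
in the other.
\end{definition}

Thus a set that is disjoint from a non-empty set $X$ and does not alternate with
it lies in a single cyclic gap of $X$. The following lemma is a form of the usual
argument about paths that end on one face; compare \cite{Sub,IKLS}.

\begin{lemma}\label{OneGap}
For any two sources $p,q$ of $S$, the sets $X_S(p)\setminus X_S(q)$ and $X_S(q)$
do not alternate.
\end{lemma}
\begin{proof}
Suppose that $a,c$ in the first set and $b,d$ in the second witness an
alternation. Then $p\neq q$. Let $\Gamma_p$ be the union of free paths from $p$
to $a$ and to $c$, restricted to the region of $S$. For $p=*$ take two passages
and add the entrance curve. Define $\Gamma_q$ likewise for $b$ and $d$. These
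sets are path-connected and join alternating boundary points of a disc bounded by
$C$, so they intersect.

At least one source is a vertex, and its paths do not touch an entrance.
Therefore a path of $\Gamma_p$ and a path of $\Gamma_q$ share a vertex $y\in S$.
Since $p\ne q$, it is an inner vertex of one of them, so it is on. Following the
second path up to $y$ and then the first shows that $a$ or $c$ belongs to
$X_S(q)$, a contradiction.
\end{proof}

\begin{definition}
A \emph{register} on a boundary of $S$ is a partition of the ports on it into
\emph{lists}, each ordered by the numbers $0,\dots,N-1$. Initially all lists are
singletons and have no source. To \emph{load} a source $p$ means to take the set
$X$ of ports in $X_S(p)$, remove its elements from their lists, and make $X$ a
new list with source $p$. What remains of an old list keeps its identity.
\end{definition}

Loading resembles the expose operation on dynamic trees \cite{ST}. The algorithm
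will obey the following rule.
\begin{quote}
\textbf{Rule 1.} When a vertex $v\in S$ is switched, the latest load in each
register of $S$ is a load of $v$.
\end{quote}

\begin{lemma}\label{History}
Let $X_1,X_2,\dots$ be the sets loaded into a register.

(a) At every moment a list with source $p$ is contained in $X_S(p)$.

(b) When $X$ is loaded, $Z\setminus X$ does not alternate with $X$ for any list
$Z$. No two lists ever alternate.

(c) For $s<t$ the set $X_t\setminus(X_s\cup\dots\cup X_{t-1})$ does not alternate
with $X_s$.
\end{lemma}
\begin{proof}
A switch of $v$ can change whether a port $x$ belongs to $X_S(p)$ only if
$v\in S$, $p\ne v$ and $x\in X_S(v)$. By Rule 1 such a port lies in the newest
list, whose source is $v$. This proves (a). The first part of (b) follows from
(a) and Lemma \ref{OneGap}, and is trivial for singletons. The second part
follows by induction.

A port outside $X_s\cup\dots\cup X_{t-1}$ is not affected by any switch between
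loads $s$ and $t$. Let $q$ and $p$ be the sources of these two loads. The set in
(c) was then contained in $X_S(p)\setminus X_S(q)$ at the time of load $s$, and
Lemma \ref{OneGap} applies.
\end{proof}

A load \emph{meets} a list if it removes at least one element from it.

\begin{lemma}\label{FewLists}
In a register with $P$ ports, any $m$ loads meet $O(P+m\log n)$ lists in total.
\end{lemma}
\begin{proof}
Fix the moment after load $c$. For $t>c$ put
$Y_t=X_t\setminus(X_{c+1}\cup\dots\cup X_{t-1})$. If load $t$ meets a list that
exists at this moment, then the list, as it is at this moment, intersects $Y_t$.

The lists are pairwise disjoint and do not alternate. By Lemma \ref{History}(c)
the same is true of the sets $Y_t$. Place the ports on a circle. We can draw the
lists as disjoint stars inside the circle and the sets $Y_t$ as disjoint stars
outside it. So the intersection graph of the two families is planar and
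bipartite, and any $k$ of its vertices span at most $2k$ edges.

Divide the loads into consecutive groups of $P$ loads, the last possibly shorter.
At most $P$ lists exist when a group begins, so the group has at most $4P$
meetings with them. This gives $O(P+m)$ over all groups. Let $f(k)$ be the
largest number of meetings of $k$ consecutive loads with lists created by these
same loads. Choosing $c$ in the middle gives
$f(k)\le f(\lfloor k/2\rfloor)+f(\lceil k/2\rceil)+2k$, and hence
$f(k)=O(k\log k)$. Summing over the groups and using $P<3n$ completes the proof.
\end{proof}

We also need to intersect lists from different registers. Let $\alpha(x)$ be the
number of pairs $y,y'$ of consecutive elements of a list, over all lists of a
register, such that $y<x<y'$.

\begin{lemma}\label{Depth}
For a list $Z$ and a port $x\in[\min Z,\max Z]$ we have
$\alpha(x)\ge\alpha(\min Z)$, with equality if and only if $x\in Z$.
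\end{lemma}
\begin{proof}
A pair from another list that encloses one element of $Z$ encloses all of $Z$,
since the lists do not alternate. These pairs are the only ones counted at
elements of $Z$. At any other port of the interval they are counted too, together
with a pair from $Z$ itself.
\end{proof}

\section{Maintaining pointers and reachable sets}\label{Computing}
\subsection{The general scheme}
An operation is carried out by passes over the clusters that contain a vertex,
from the smallest to the largest. The first pass loads this vertex into their
registers. The second pass, needed only after a switch, restores the pointers and
their domains.

A \emph{counter} is a non-negative integer function on the edges of a contour
that is changed only by adding a constant on a cyclic interval. It represents the
set of its zeros.

\begin{lemma}\label{Search}
Let a constant number of counters be given on a fixed ordered set of $k=O(n)$
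edges. There is a \emph{search tree} of size $O(k)$ that performs each of the
following in $O(\log n)$ time: an addition on an interval, reading a value, and
$\nxt$ or $\prv$ in any Boolean combination of the represented sets.
\end{lemma}
\begin{proof}
Take a balanced tree over the edges with lazy additions. A node stores the
minimum of each counter over its leaves. The pattern of a leaf in this node is
the set of counters that attain their minimum at the leaf. The node also stores
which patterns occur. An addition to the whole node does not change them. The
patterns of a parent are obtained from those of each child by dropping the
counters whose minimum in the child is larger than in the parent. Dropping the
counters with non-zero minimum tells which combinations of zeros occur in a node.
This is enough to guide a search.
\end{proof}

The following data are stored.

\smallskip\noindent
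\emph{Registers.} Every boundary of every cluster has a register. Its lists are
balanced trees with parent pointers that can be split and joined. The predecessor
of each port in its list is kept in a range-minimum tree. The first and the last
element of every list are \emph{marked}. The register has a counter that
\emph{shows} one list $Z$: it equals $\alpha-\alpha(\min Z)$, increased by $3n$
outside $[\min Z,\max Z]$. By Lemma \ref{Depth} its zeros among the ports form
$Z$. The empty set is shown by $\alpha+1$. Showing another list, or changing one
pair of consecutive elements, takes $O(1)$ additions.

\smallskip\noindent
\emph{Domains.} In a corridor $S$, each of the two register counters has a copy
that is brought up to date only after a load of $*$. With the fixed set of wires,
the copies represent $A_S$ and $B_S$. Postponed additions are accumulated as net
changes at the interval endpoints, and the cost of an update is charged to them.

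\smallskip\noindent
\emph{Pointers.} Each pointer of a corridor is stored as a step function on $\ZZ$
that commutes with a shift by $N$ and agrees with the pointer on its domain. The
pieces in one period are kept in a balanced tree. Assigning a constant on an
interval of at most $N$ integers creates $O(1)$ pieces. As in \cite{SVY}, each
removal of a piece is charged to its creation, so an assignment takes $O(\log n)$
amortized time.

\smallskip\noindent
\emph{Covers.} Suppose that the half $K$ bordering an exit of $S$ is a corridor.
Each marked port $x\in B_K$ of the register of $S$ contributes $1$ to a
\emph{cover} counter on the middle contour, on the interval
$[l^K_\downarrow(x),r^K_\downarrow(x)]$ taken modulo $N$. This interval may be the
whole contour. It is recorded when $x$ is marked and subtracted when $x$ is
unmarked.

\smallskip\noindent
\emph{Branches.} On a boundary $C$ of a block, the register counters of all its
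branches are placed side by side in one counter. A branch with boundary $C'$
occupies $C\cap C'$. By Lemma \ref{Common} an addition on $C'$ becomes $O(1)$
additions on $C$.

For every two branches of a block that are joined by edges of $G$, we keep a
range-minimum tree on these edges. It holds the sum of the two register counters
up to an additive constant. By Lemma \ref{Common} an addition on $C'$ is constant
on each of these edge sets, except for at most two that contain the first or the
last port of the interval. It is passed only to those two trees.

\smallskip\noindent
\emph{Search trees.} Each boundary and the middle contour of a cluster $S$ has a
search tree over its edges of $G$ that have an endpoint in $S$. The tree holds
the counters and marks that $S$ and its halves keep on this contour, and one
spare counter for selecting an interval. It also holds the fixed sets of ports
and wires of the halves and, for a block or a branch at $z$, the set of edges
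incident with $z$.

\smallskip
Every addition takes $O(\log n)$ time, since it reaches $O(1)$ trees. An edge has
an endpoint in $O(\log n)$ clusters. Hence all registers together have
$O(n\log n)$ ports, and all data occupy $O(n\log n)$ words. Initially the only
passages are wires, and the data are built in $O(n\log^2 n)$ time.

\subsection{Loading a source}
A set $X$ is loaded by means of three tests:
\begin{itemize}
\item[T1.] Compute $\nxt(X,y)$ or $\prv(X,y)$, or report that $X$ is empty.
\item[T2.] Find a marked port in $X$, or report that there is none.
\item[T3.] Given a list $Z$, find an element of $Z\setminus X$, or report that
there is none.
\end{itemize}

\begin{lemma}\label{Load}
If each test takes $O(\log n)$ time, a load that meets $k$ lists takes
$O((k+1)\log n)$ time.
\end{lemma}
\begin{proof}
Let $X$ be non-empty, and let $s$ and $t$ be its least and greatest numbers.
Repeat T2, each time unmarking both ends of the list found. This finds all lists
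with an end in $X$.

Suppose that a list $Z$ intersects $X$ but has no end in $X$. By Lemma
\ref{History}(b) we have $\min Z<s$ and $t<\max Z$. So $Z$ has an element
$y\in[s,t]$ whose predecessor $y'$ is less than $s$. Conversely, every port $y$
with this property is in $X$, because otherwise $y',s,y,t$ would contradict
Lemma \ref{History}(b). A list has at most one such port. The range-minimum tree
thus reports all remaining lists in $O((k+1)\log n)$ time.

Apply T3 to the $k$ lists before changing any of them. If it returns
$y\in Z\setminus X$, then $Z\setminus X$ is the part of $Z$ in the cyclic gap
between $\prv(X,y)$ and $\nxt(X,y)$. So $O(1)$ splits and joins separate
$Z\cap X$ from $Z\setminus X$.

Sort the sets $Z\cap X$ by their least elements and unite them in this order.
They do not alternate, so no element of an earlier set lies between two elements
of a later one. Each set is therefore inserted with one split and two joins. In
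total $O(k)$ pairs of consecutive elements and $O(k)$ marks change. We update the
counters and predecessors accordingly and let the register show $X$.
\end{proof}

In a block, and in case (\ref{Copy}), the set to be loaded is a Boolean
combination of sets in the search tree of $C$, provided that the smaller cluster
shows its own set for this source. The condition in (\ref{Branch}) takes one
search in the branch. All three tests then follow from Lemma \ref{Search}; for T3
the register first shows $Z$.

Case (\ref{Image}) remains. For it we need a second rule.
\begin{quote}
\textbf{Rule 2.} In the notation of (\ref{Image}), let $K$ be a corridor. After a
source is loaded into $S'$ on the middle contour, the next load into $S$ on $C$
has the same source and takes place before any switch.
\end{quote}
If this source is a vertex, the new list of $S$ keeps a \emph{link} to the new
list of $S'$.

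\begin{lemma}\label{Tests}
Let $X=R_K(M)$, where $M=X_{S'}(q)$. Suppose that the domains and pointers of the
halves and the cover counter are correct, and that $S'$ shows $M$ if $q$ is a
vertex. Then each test takes $O(\log n)$ time.
\end{lemma}
\begin{proof}
All pointers below are those of $K$, and we write $R,A,B$ for $R_K,A_K,B_K$. The
set $X$ is empty exactly when $M\cap A$ is empty. Assume that it is not.

\smallskip\noindent
\emph{Test T1.} Put $x=\nxt(B,y)$ and $a=\nxt(M\cap A,l_\downarrow(x))$. We claim
that
\[
\nxt(X,y)=\max\{x,\ l^\uparrow(a)\}.
\]
Let $(a',x')\in R$ with $a'\in M$ and $x'\ge y$. Then $x'\ge x$ and
$a'\ge l_\downarrow(x')\ge l_\downarrow(x)$. Hence $a'\ge a$ and
$x'\ge l^\uparrow(a)$. Conversely $l^\uparrow(a)\in X$, and if
$x>l^\uparrow(a)$ then an exchange of $(l_\downarrow(x),x)$ and
$(a,l^\uparrow(a))$ gives $x\in X$. The formula for $\prv$ is symmetric.

\smallskip\noindent
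\emph{Test T2.} By (\ref{Intervals}), the set $X$ contains a marked port if and
only if the cover counter is positive at some $a\in M\cap A$. Search for such an
$a$, and then for a marked port in $B\cap[l^\uparrow(a),r^\uparrow(a)]$.

\smallskip\noindent
\emph{Test T3.} An initial singleton is checked by T1. Let $Z$ have source $p$.
By Lemma \ref{History}(a) we have $Z\subset X_S(p)$.

\emph{Case 1: $p\in K$.} Show $Z$ and search for an element of $Z\setminus B$. If
there is one, return it. Otherwise regard $Z$ as a subset of $[0,N-1]$, put
$x_1=\min Z$ and do the following for $i=1,2,\dots$
\begin{enumerate}
\item If $x_i\notin X$, return $x_i$.
\item Put $a_i=\prv(M\cap A,r_\downarrow(x_i))$. This is the greatest element of
$M\cap R^{-1}(x_i)$.
\item Let $x_{i+1}$ be the first element of $Z$ greater than $r^\uparrow(a_i)$.
If there is none, report $Z\subset X$.
\end{enumerate}
The skipped elements belong to $R(a_i)$ by (\ref{Intervals}), so the answer is
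correct. We prove that there are at most three rounds.

Suppose that $x_4$ is defined. We first show that no passage leads from the edge
$a_i$ to the edge $x_j$ for different $i,j\in\{1,2,3\}$. Such a passage would give
$(a_i,y)\in R$ with $y=x_j+tN$. In the set $\{x_1,\dots,x_4\}+N\ZZ$ the successor
of $x_i$ is $x_{i+1}$, and the successor of $y$ is $x_{j+1}+tN$. If $y>x_i$ then
$y\ge x_{i+1}>r^\uparrow(a_i)$, which is impossible. If $y<x_i$, the choice of
$a_j$ gives $a_i\le a_j+tN$, and we get the contradiction
\[
x_i\le r^\uparrow(a_i)\le r^\uparrow(a_j)+tN<x_{j+1}+tN\le x_i .
\]
It follows that passages from $a_i$ to $x_i$, $i=1,2,3$, are pairwise disjoint in
the annulus of $K$. They cut it into three sectors. The vertex $p$ lies in a
closed sector bounded by two of them. A free path from $p$ to the last edge $x_j$
of the third stays in the annulus, so it shares a vertex with one of these two.
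This gives a passage from some $a_i$, $i\ne j$, to $x_j$, which we have excluded.

\emph{Case 2: $p\in S'$ or $p=*$.} If $p=*$ put $H=B_{S'}$. Otherwise let $H$ be
what now remains of the list to which $Z$ is linked. We claim that
\begin{equation}\label{Ancestors}
Z\setminus X\subset R(H\setminus M).
\end{equation}
For $p=*$ this follows from (\ref{Image}). Let $p$ be a vertex and
$x\in Z\setminus X$. When $Z$ was created, a passage of $K$ led to $x$ from an
element $a$ of the linked list. None of its inner vertices has been switched
since, for by Rule 1 this would have removed $x$ from $Z$. No load has removed
$a$ from its list either. By Rule 2 such a load would be followed by a load in
$S$ of a set containing $x$. This is not an earlier load because $x\in Z$, and
not the present one because $x\notin X$. So $a\in H$. Also $a\notin M$, since
$x\notin X$. This proves (\ref{Ancestors}).

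An element $a\in H\setminus M$ is found as follows. If $p=*$, use the search tree
of the middle contour. If $p$ and $q$ are vertices, $H$ and $M$ are different
lists and any element of $H$ will do. If $p$ is a vertex and $q=*$, let $S'$ show
$H$ and use the search tree. If there is no such $a$, then $Z\subset X$ by
(\ref{Ancestors}).

Otherwise put $b=\prv(M\cap A,a)$ and $b'=\nxt(M\cap A,a)$. We have
$H\subset X_{S'}(p)$, so by Lemma \ref{OneGap} every edge of $H\setminus M$ has a
lift strictly between $b$ and $b'$. By (\ref{Ancestors}), every edge of
$Z\setminus X$ has a lift $x$ with $(a',x)\in R$ for some $b<a'<b'$. If
$x\le r^\uparrow(b)$, an exchange gives $(b,x)\in R$, although $x\notin X$. The
inequality $x\ge l^\uparrow(b')$ is excluded in the same way. Hence
\[
r^\uparrow(b)<x<l^\uparrow(b').
\]
By monotonicity this open interval contains no element of $X$. It remains to
search it for a lift of an element of $Z$.
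\end{proof}

\subsection{The first pass}
The first pass for a vertex $v$ visits all clusters that contain $v$, in
increasing order, and loads $v$ into their registers. A cluster is treated when
the preceding one shows its sets for $v$, so the tests of the previous subsection
apply. In the corridors of the spine of $v$ the pass also computes the pivots by
Lemma \ref{Pivots}, with $O(1)$ searches each. Afterwards every register of every
cluster $S$ containing $v$ shows $X_S(v)$. Apart from its $O(\log n)$ loads, the
pass takes $O(\log^2 n)$ time.

\subsection{The second pass}
To switch $v$ we run the first pass, change the state of $v$, and run the second
pass. Thus Rule 1 holds. Only passages in corridors of the spine of $v$ can be
affected. The second pass visits the clusters $S$ of this spine that contain $v$,
in increasing order, and does the following.
\begin{enumerate}
\item In each register of $S$, unmark the two ends of the list $X_S(v)$ and mark
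them again. If $S$ is not a corridor, go on to the next cluster.
\item If $v$ was switched off, use the old data of $S$ to find the least and the
greatest element $u_1,u_2$ of the set $U$ of Lemma \ref{TwoValues}.
\item Load $*$ into both registers and update the copies that represent $A_S$ and
$B_S$.
\item If $v$ was switched on, find $u_1,u_2$ from the new values of
$l_\downarrow$ and assign $\pi$ on $[u_1,u_2]$. If $v$ was switched off, find
the at most two runs of equal new values on $B_S\cap[u_1,u_2]$ and assign these
values.
\end{enumerate}
Steps 2 and 4 are done for each of the four pointers with its own pivot. They
change nothing if $I_S$, $J_S$ or $U$ is empty.

\begin{lemma}\label{Second}
Both passes obey Rule 2, and the second pass restores all stored data. Apart from
its $O(\log n)$ loads, it takes $O(\log^3 n)$ amortized time.
\end{lemma}
\begin{proof}
Rule 2 is clear for the first pass. If $*$ is loaded into $S'$ and $K$ is a
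corridor, then $S$ is a corridor and $*$ is loaded into it next.

By induction the halves of $S$ are correct when $S$ is visited. The set
$R_K^{-1}(x)$ can have changed only for $x\in X_S(v)$, and only the two ends of
this list are marked. So Step 1 restores the covers. The tests then apply in
Step 3, which restores the domains.

A new value of a pointer of $S$ is computed in $O(\log n)$ time, by
(\ref{Compose}) or, in a block, directly from $W_i$. The pointers are monotone
and differ from their arguments by less than $nN$. Hence $u_1$, $u_2$ and the end
of a run are found by binary search on the function
$y\mapsto l_\downarrow(\nxt(B_S,y))$, in $O(\log^2 n)$ time. Monotonicity also
gives $u_2-u_1<N$ and $B_S^1\cap[u_1,u_2]=U$. By Lemma \ref{TwoValues} the
assignments of Step 4 make the stored function correct on the whole new domain.
There are $O(\log n)$ clusters to visit.
\end{proof}

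\section{The result}\label{Result}
\begin{theorem}\label{Main}
Let $G$ be a planar acyclic digraph with $n$ vertices, all initially off. Any
sequence of $m$ switches and reachability queries can be processed online and
deterministically in $O(n\log^2 n+m\log^3 n)$ time and $O(n\log n)$ space.
\end{theorem}
\begin{proof}
A switch is handled by the two passes. Consider a query for different vertices
$p$ and $q$ that are both on; other queries are trivial. Run the first pass for
$p$ and then for $q$. Let $S$ be the smallest cluster that contains both. Every
path from $p$ to $q$ stays in $S$.

Suppose that $S$ has two halves. A free path from $p$ to $q$ exists if and only
if the middle contour is an exit of the half of $p$ and the sets shown on it by
the two halves intersect. One search decides this.

Suppose that $S$ is the block of $z$. A path from $p$ to $q$ cannot visit a
branch that contains neither of them. The answer is negative if $p$ lies in a
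branch bounded by an entrance, or $q$ in a branch bounded by an exit. Assume
otherwise. If $q=z$, search the set shown by the branch of $p$ for an edge that
ends at $z$. The case $p=z$ is symmetric. If $p$ and $q$ lie in different
branches, a free path through $z$ exists exactly when $z$ is on and both these
searches succeed. A free path that avoids $z$ exists exactly when the two shown
sets have a common edge. Since counters are non-negative, it suffices to check
one edge at which their sum is least, and the tree of this pair of branches
supplies it.

By Lemma \ref{Second} the work outside loads is $O(n\log^2 n+m\log^3 n)$,
including the initialization. There are $O(m\log n)$ loads, and the registers
have $O(n\log n)$ ports in total. By Lemma \ref{FewLists} the loads meet
$O(n\log n+m\log^2 n)$ lists. By Lemmas \ref{Load} and \ref{Tests} each load and
each meeting costs $O(\log n)$ time.
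\end{proof}

Any initial state can be set up with $O(n)$ switches. Subdividing the edges
therefore gives the following.

\begin{corollary}
In a planar acyclic digraph with any initial states of vertices and edges, vertex
switches, edge switches and reachability queries take $O(\log^3 n)$ amortized
time each, after $O(n\log^3 n)$ time for preprocessing.
\end{corollary}

In particular this holds for the grid with edges from $(i,j)$ to $(i+1,j)$,
$(i,j+1)$ and $(i+1,j+1)$, which is the free space diagram of the discrete
Fr\'echet distance.

\end{document}
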